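# Stability for inverse source problems from one divergence identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two main theorems of Huang, Imanuvilov and Yamamoto [HIY]: global Lipschitz stability for a hyperbolic inverse source problem, and local Hölder stability for a parabolic one. No Carleman estimate is quoted. Each theorem follows by integrating one pointwise inequality, and both inequalities come from the same application of the product rule. For the wave equation we centre a Gaussian weight at time $s^{-1/2}$ instead of time $0$, where $s$ is the large parameter. The unknown source then appears directly, with the right sign, as the flux through $\{t=0\}$.

## 1. Introduction

### The theorems

Let $\Omega\subset\mathbb R^n$ be a bounded connected open set with smooth boundary and outer unit normal $\nu$. Throughout,
$$A=\Delta+b\cdot\nabla+c,\qquad b_1,\dots,b_n,c\in L^\infty(\Omega),\qquad f\in L^2(\Omega),\qquad R\in H^1(0,T;L^\infty(\Omega)).$$
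Functions are real-valued. We write $\partial=(\partial_0,\dots,\partial_n)=(\partial_t,\nabla)$.

**Theorem 1.** *Let $x_0\notin\overline\Omega$, and put*
$$d_0=\min_{\overline\Omega}|x-x_0|,\qquad d_1=\max_{\overline\Omega}|x-x_0|,\qquad \Gamma=\{x\in\partial\Omega:(x-x_0)\cdot\nu\ge0\}.$$
*Assume $T>(d_1^2-d_0^2)^{1/2}$ and $|R(\cdot,0)|\ge r_0>0$. Suppose that $u_t\in H^2(\Omega\times(0,T))$ and*
$$u_{tt}-Au=Rf\ \text{ in }\Omega\times(0,T),\qquad u(\cdot,0)=u_t(\cdot,0)=0,\qquad u|_{\partial\Omega\times(0,T)}=0 .$$
*Then*
$$\|f\|_{L^2(\Omega)}\le C\,\|\partial_\nu u_t\|_{L^2(\Gamma\times(0,T))}.$$

**Theorem 2.** *Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open, and let $\Omega_0\subset\Omega$ be open with $\overline{\Omega_0}\subset\Omega\cup\Gamma$. Assume $0<t_0<T$ and $|R(\cdot,t_0)|\ge r_0>0$. Suppose that*
$$u_t-Au=Rf\ \text{ in }\Omega\times(0,T),\qquad \|u\|_{H^2(0,T;H^1(\Omega))}+\|u\|_{H^1(0,T;H^2(\Omega))}\le M,$$
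*and put*
$$D=\|\partial u_t\|_{L^2(\Gamma\times(0,T))}+\|u_t\|_{L^2(\Gamma\times(0,T))}+\|u(\cdot,t_0)\|_{H^2(\Omega)} .$$
*Then, for some $\theta\in(0,1)$,*
$$\|f\|_{L^2(\Omega_0)}\le C\,M^{1-\theta}D^\theta .$$

The constants $C$ and $\theta$ depend only on the geometric data (including $T$ and $t_0$), on $r_0$, and on upper bounds for the norms of $b$, $c$ and $R$.

These are Theorems 1 and 2 of [HIY] at full strength. In Theorem 1, [HIY] assumes $u_t\in C([0,T];H^2\cap H^1_0)\cap C^2([0,T];L^2)$. This implies our assumption, because $L^2(0,T;H^2)\cap H^2(0,T;L^2)=H^2(\Omega\times(0,T))$; see [LM].

### Previous proofs

Bukhgeim and Klibanov [BK] introduced Carleman estimates into such problems. Imanuvilov and Yamamoto [IY1, IY2] used them to prove global Lipschitz stability. The simplest proofs of Theorems 1 and 2 known to me are those of [HIY], which remove the cut-off functions of earlier arguments. They quote two Carleman estimates with boundary terms, referring to [BY, Y] for the method of proof.

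For waves, Baudouin, de Buhan and Ervedoza [BBE] use the single-exponential weight of [LRS], which is simpler than the weight in [HIY]. Their Carleman estimate has an error term in a region where the weight is small. It is stated on $(-T,T)$ under the stronger condition $T>d_1$, and the term at $t=0$ is added by a separate argument.

Recent work on related problems keeps this structure. Ma and Zhai [MZ] combine a Carleman estimate with a separate weighted energy lemma. Luo, Yamamoto and Cheng [LYC] quote a parabolic Carleman estimate with a weight of the same form as in [HIY].

### What is new

The contribution is the proof, which removes or replaces the following steps.

| In [HIY] | Here |
|---|---|
| A quoted hyperbolic Carleman estimate with two large parameters | Lemma 1 with an affine vector field and one parameter |
| Odd extension to $t<0$ | Not needed |
| A second weighted integration by parts to reach $t=0$ | Not needed: that term is a boundary flux |
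| Dominated convergence to absorb the source | Comparison of powers of $s$ |
| A quoted parabolic Carleman estimate controlling $\partial_t$ and second spatial derivatives | The same Lemma 1, with time-independent coefficients |
| An enlarged smooth domain and a quoted weight built by Morse theory | A paraboloid composed with a diffeomorphism |

The main device is the shift of the weight by $s^{-1/2}$, which I have not seen elsewhere. Beyond calculus, we use only Gronwall's inequality and standard density and trace theorems for Sobolev spaces.

Several ingredients are known:

- Lemma 1 is an identity of Rellich–Morawetz type, of the kind behind pointwise Carleman estimates [LRS].
- Weights with nonzero time derivative at an endpoint give boundary terms of definite sign; see for example [LZ, K].
- Parabolic weights that are additive in $x$ and $t$ appear in [KLZ].
- Recovering a time slice from one part of the conjugated operator follows [BP].
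- Lemma 2 uses the homogeneity lemma [M, §4]. Diffeomorphisms also enter the weight construction of [FI].

**Conventions.** We put $k(t)=\|R_t(\cdot,t)\|_{L^\infty(\Omega)}$, so $k\in L^2(0,T)$. Always $s\ge1$, and constants are independent of $s$, $u$, $f$ and $M$. The symbol $\operatorname{div}$ is the divergence in $(t,x)$.

## 2. The identity

Let $\varepsilon\in\{0,1\}$. Let $X=\sum_{j=0}^nX_j\partial_j$ be a smooth vector field, and let $V,\kappa$ be smooth functions. Put
$$Lw=\varepsilon w_{tt}-\Delta w-Vw,\qquad Nw=Xw+\kappa w,\qquad \mu=\kappa-\tfrac12\operatorname{div}X,$$
$$\partial^\sharp w=(-\varepsilon w_t,\nabla w),\qquad \Lambda=|\nabla w|^2-\varepsilon w_t^2-Vw^2,\qquad J=\tfrac12\Lambda X-(Nw)\,\partial^\sharp w .$$

**Lemma 1.** *With $B=\sum_{i,j=0}^n(\partial^\sharp w)_i\,(\partial_iX_j)\,\partial_jw$, we have*
$$Lw\,Nw=\operatorname{div}J+B+\mu\Lambda+\tfrac12(XV)w^2+w\,\partial^\sharp w\cdot\partial\kappa. \tag{1}$$

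*Proof.* We have $Lw=-\operatorname{div}\partial^\sharp w-Vw$ and $\Lambda=\partial^\sharp w\cdot\partial w-Vw^2$. By the product rule,
$$-(\operatorname{div}\partial^\sharp w)Nw=-\operatorname{div}\big((Nw)\partial^\sharp w\big)+B+(\tfrac12X+\kappa)(\partial^\sharp w\cdot\partial w)+w\,\partial^\sharp w\cdot\partial\kappa,$$
$$-Vw\,Nw=-(\tfrac12X+\kappa)(Vw^2)+\tfrac12(XV)w^2 .$$
Add these and use $(\tfrac12X+\kappa)\Lambda=\operatorname{div}(\tfrac12\Lambda X)+\mu\Lambda$. ∎

We use (1), and the divergence theorem for $J$, on a cylinder $Q=\Omega\times(t_1,t_2)$. When $\varepsilon=1$ we will have $w\in H^2(Q)$. When $\varepsilon=0$ we will have $w\in H^1(t_1,t_2;H^1)\cap L^2(t_1,t_2;H^2)$, and $w_{tt}$ does not occur. In each case the terms of (1) in $L^1(Q)$, and the normal component of $J$ in $L^1(\partial Q)$, depend continuously on $w$. Both formulas therefore extend from smooth $w$ by density.

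## 3. Proof of Theorem 1

Translate so that $x_0=0$. Let $Q=\Omega\times(0,T)$ and $y=u_t$. Each term of the equation for $u$ lies in $H^1(0,T;L^2)$, so we may differentiate it in $t$ and evaluate it at $t=0$:
$$y_{tt}-Ay=R_tf,\qquad y(\cdot,0)=0,\qquad y_t(\cdot,0)=R(\cdot,0)f,\qquad y|_{\partial\Omega\times(0,T)}=0 .$$
The energy $E(t)=\int_\Omega(|\partial y|^2+y^2)\,dx$ satisfies $E(0)\le C\|f\|_{L^2}^2$ and
$$E'=2\int_\Omega y_t\,(y_{tt}-\Delta y+y)\,dx\le CE+k^2\|f\|^2_{L^2}.$$
By Gronwall's inequality,
$$E(t)\le C\|f\|_{L^2(\Omega)}^2\qquad(0\le t\le T). \tag{2}$$

**Step 1: the weight.** By the assumption on $T$, we can fix $\beta\in(0,1)$ and $m$ with
$$\max\{0,\ d_1^2-\beta T^2\}<m<d_0^2 .$$
Put
$$\sigma=t-s^{-1/2},\qquad \psi=|x|^2-\beta\sigma^2,\qquad w=e^{s\psi/2}y .$$
For all large $s$ and all $(x,t)\in\overline Q$,
$$e^{s\psi(x,t)}\le e^{s|x|^2},\qquad e^{s\psi(x,0)}=e^{-\beta}e^{s|x|^2},\qquad \psi(x,T)\le m. \tag{3}$$

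**Step 2: a pointwise inequality.** In Lemma 1 take
$$\varepsilon=1,\qquad X=\beta\sigma\,\partial_t+x\cdot\nabla,\qquad V=s^2(|x|^2-\beta^2\sigma^2),\qquad\kappa=\tfrac{n-1}2 .$$
Then $B=|\nabla w|^2-\beta w_t^2$ and $\mu=-\frac{1+\beta}2$. With $\gamma=\frac{1-\beta}2$, identity (1) reads
$$Lw\,Nw=\operatorname{div}J+\gamma|\partial w|^2+s^2Pw^2,\qquad P=|x|^2-\beta^3\sigma^2+\tfrac{1+\beta}2\big(|x|^2-\beta^2\sigma^2\big).$$
Where $\psi\ge0$, we have $\beta\sigma^2\le|x|^2$, so $P\ge(1-\beta^2)|x|^2\ge\gamma d_0^2$. Where $\psi<0$, we have $w^2\le y^2$ and $|P|\le C$. Hence, throughout $Q$,
$$Lw\,Nw\ge\operatorname{div}J+\gamma\big(|\partial w|^2+d_0^2s^2w^2\big)-Cs^2y^2. \tag{4}$$

On the other hand,
$$e^{s\psi/2}(y_{tt}-\Delta y)=(\partial_t+s\beta\sigma)^2w-(\nabla-sx)^2w=Lw+2sNw+s(1+\beta)w .$$
By the equation for $y$, the left side equals $e^{s\psi/2}R_tf+b\cdot(\nabla w-sxw)+cw$. Therefore
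$$8s\,Lw\,Nw\le(Lw+2sNw)^2\le2e^{s\psi}k^2f^2+C\big(|\nabla w|^2+s^2w^2\big).$$
Divide by $8s$ and compare with (4). For large $s$ the positive term in (4) absorbs the last term here. Using (3), we obtain
$$\boxed{\ \operatorname{div}J\le s^{-1}k^2e^{s|x|^2}f^2+Cs^2y^2\quad\text{in }Q.\ } \tag{5}$$

**Step 3: integration.** We compute the outward normal component of $J$ on each face of $Q$.

* On $t=0$ we have $w=0$ and $\nabla w=0$. So $\Lambda=-w_t^2$ and $Nw=\beta\sigma w_t$, with $\sigma=-s^{-1/2}$. The outward component is
$$-J_0=-\tfrac12\beta\sigma\Lambda-w_tNw=\tfrac12\beta s^{-1/2}w_t^2\ \ge\ c_0\,s^{-1/2}e^{s|x|^2}f^2,$$
where $c_0=\frac12\beta e^{-\beta}r_0^2$. Here we used $w_t=e^{s\psi/2}R(\cdot,0)f$ and (3).

* On $\partial\Omega\times(0,T)$ we have $w=w_t=0$ and $\nabla w=(\partial_\nu w)\nu$. The outward component is
$$-\tfrac12(x\cdot\nu)(\partial_\nu w)^2=-\tfrac12(x\cdot\nu)\,e^{s\psi}(\partial_\nu y)^2,$$
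which is nonnegative outside $\Gamma\times(0,T)$.

* On $t=T$, (3) gives $|J|\le Cs^2e^{sm}(|\partial y|^2+y^2)$.

Let $I=\int_\Omega e^{s|x|^2}f^2\,dx$. Integrate (5) over $Q$, and use (2) and $m>0$:
$$c_0s^{-1/2}I\le s^{-1}\|k\|_{L^2}^2\,I+Cs^2e^{sm}\|f\|_{L^2(\Omega)}^2+\tfrac12d_1e^{sd_1^2}\|\partial_\nu y\|^2_{L^2(\Gamma\times(0,T))}.$$
Since $\|f\|_{L^2(\Omega)}^2\le e^{-sd_0^2}I$, the first two terms on the right are together at most
$$C\big(s^{-1}+s^2e^{-s(d_0^2-m)}\big)I .$$
Fix $s$ so large that this is at most $\frac12c_0s^{-1/2}I$. Then
$$\|f\|^2_{L^2(\Omega)}\le I\le C\|\partial_\nu y\|^2_{L^2(\Gamma\times(0,T))}.\qquad∎$$

**Remark.** Suppose the weight is centred at a time $\tau\ge0$. The flux through $t=0$ is then of order $\tau e^{-\beta s\tau^2}I$, while the source costs $s^{-1}I$. For the usual choice $\tau=0$ the flux vanishes, which is why a second weighted estimate is normally needed. The flux is largest when $\tau$ is of order $s^{-1/2}$, and then it dominates the source.

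## 4. Proof of Theorem 2

By compactness, we only need a weight adapted to one point at a time.

**Lemma 2.** *For each $p\in\Omega\cup\Gamma$ there is $h\in C^\infty(\mathbb R^n)$ with*
$$h(p)>0,\qquad h\le0\ \text{ on }\partial\Omega\setminus\Gamma,\qquad\nabla h\ne0\ \text{ on }\overline\Omega .$$

*Proof.* Choose $q\in\Gamma$, taking $q=p$ if $p\in\Gamma$. Choose $r>0$ such that $|x-q|\ge3r$ on $\partial\Omega\setminus\Gamma$, and choose $a\notin\overline\Omega$ with $|a-q|<r$. The open set
$$U=\Omega\cup\{x:|x-q|<|a-q|\}$$
is connected and contains $p$ and $q$. It contains neither $a$ nor any point of $\partial\Omega\setminus\Gamma$.

Consider the group of smooth diffeomorphisms of $\mathbb R^n$ that fix every point outside $U$. Its orbits in $U$ are open. Indeed, if $\chi\in C_c^\infty(U)$ and $\chi(x)=1$, then for small $v\in\mathbb R^n$ the map $\mathrm{id}+\chi v$ belongs to the group and sends $x$ to $x+v$. Since $U$ is connected, it is a single orbit. So some $\Phi$ in the group has $\Phi(p)=q$. Put
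$$h(x)=4r^2-|\Phi(x)-a|^2 .$$
Then $h(p)>0$. On $\partial\Omega\setminus\Gamma$ we have $\Phi(x)=x$ and $|x-a|\ge2r$, so $h\le0$. The only critical point of $h$ is $\Phi^{-1}(a)=a\notin\overline\Omega$. ∎

Translate time so that $t_0=0$. Fix $\delta>0$ such that $(-\delta,\delta)$ lies in the translated time interval. Let $Q=\Omega\times(-\delta,\delta)$ and $z=u_t$. Then
$$z_t-Az=R_tf,\qquad R(\cdot,0)f=z(\cdot,0)-Au(\cdot,0). \tag{6}$$
The a priori bound and the trace theorems give
$$\int_{\partial\Omega\times(-\delta,\delta)}\big(|\partial z|^2+z^2\big)+\|z(\cdot,\pm\delta)\|_{H^1(\Omega)}^2\le CM^2,\qquad D\le C_0M. \tag{7}$$

**Step 1: the weight.** Fix $p\in\overline{\Omega_0}$ and take $h$ from Lemma 2. Let $K=1+\max_{\overline\Omega}\|h''\|$, where $\|h''\|$ is the operator norm of the Hessian. Fix $\lambda$ with $\lambda|\nabla h|^2>2K$ on $\overline\Omega$, and put
$$\varphi=e^{\lambda h}-1,\qquad \mu=K\lambda e^{\lambda h}.$$
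We have $\varphi''=\lambda e^{\lambda h}(h''+\lambda\nabla h\otimes\nabla h)$, and $\nabla\varphi$ is a positive multiple of $\nabla h$. So there is $\gamma>0$ such that, on $\overline\Omega$ and for all $\xi\in\mathbb R^n$,
$$\begin{aligned}\varphi''(\xi,\xi)+\mu|\xi|^2&\ge\lambda e^{\lambda h}|\xi|^2\ge2\gamma|\xi|^2,\\ \varphi''(\nabla\varphi,\nabla\varphi)-\mu|\nabla\varphi|^2&\ge\lambda e^{\lambda h}\big(\lambda|\nabla h|^2-2K\big)|\nabla\varphi|^2\ge2\gamma .\end{aligned}\tag{8}$$
Fix $\beta>0$ with $\beta\delta^2\ge\max_{\overline\Omega}\varphi$, and put
$$\psi=\varphi(x)-\beta t^2,\qquad w=e^{s\psi}z,\qquad H=|\nabla w|^2+s^2w^2 .$$
Then $\psi\le0$ on the faces $t=\pm\delta$ and on $(\partial\Omega\setminus\Gamma)\times(-\delta,\delta)$.

**Step 2: a pointwise inequality.** In Lemma 1 take
$$\varepsilon=0,\qquad X=\tfrac1{2s}\partial_t+\nabla\varphi\cdot\nabla,\qquad V=s^2|\nabla\varphi|^2,\qquad\kappa=\mu+\tfrac12\Delta\varphi .$$
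Since $\operatorname{div}X=\Delta\varphi$, the function $\mu$ of Lemma 1 is the one just defined. Moreover,
$$B=\varphi''(\nabla w,\nabla w),\qquad \tfrac12XV=s^2\varphi''(\nabla\varphi,\nabla\varphi),\qquad |w\,\nabla w\cdot\nabla\kappa|\le CH/s .$$
Thus (1) and (8) give
$$Lw\,Nw\ge\operatorname{div}J+(2\gamma-C/s)H. \tag{9}$$

On the other hand, with $G=Lw+2sNw$,
$$e^{s\psi}(z_t-\Delta z)=(\partial_t+2s\beta t)w-(\nabla-s\nabla\varphi)^2w=G+2s(\beta t-\mu)w .$$
By (6), the left side equals $e^{s\psi}R_tf+b\cdot(\nabla w-sw\nabla\varphi)+cw$. Hence $G^2\le2k^2e^{2s\varphi}f^2+CH$. Also
$$Lw\,Nw=G\,Nw-2s(Nw)^2\le\frac{G^2}{4s}-s(Nw)^2 .$$
Comparing with (9), we get for large $s$
$$\operatorname{div}J+\gamma H+s(Nw)^2\le s^{-1}k^2e^{2s\varphi}f^2 .$$
By the definition of $N$,
$$|\partial_t(w^2)|=4s|w|\,\big|Nw-\nabla\varphi\cdot\nabla w-\kappa w\big|\le C\big(H+(Nw)^2\big).$$
So, for some $c_1>0$ and all large $s$,
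$$\boxed{\ \operatorname{div}J+c_1|\partial_t(w^2)|\le s^{-1}k^2e^{2s\varphi}f^2\quad\text{in }Q.\ } \tag{10}$$

**Step 3: integration.** On the lateral boundary, $|J|\le Cs^2e^{2s\psi}(|\partial z|^2+z^2)$. On the faces $t=\pm\delta$,
$$|J_0|+w^2=\frac{|\Lambda|}{4s}+w^2\le Cs\,e^{2s\psi}\big(|\nabla z|^2+z^2\big).$$
The integral over $\Gamma\times(-\delta,\delta)$ is therefore at most $Ce^{Cs}D^2$. On the rest of $\partial Q$ we have $\psi\le0$, so by (7) these terms contribute at most $Cs^2M^2$.

Let $I=\int_\Omega e^{2s\varphi}f^2\,dx$. Integrating (10) over $Q$ gives
$$\int_\Omega w(x,0)^2dx\le\int_Q|\partial_t(w^2)|+\int_\Omega w(x,\delta)^2dx\le\frac Cs\,I+Ce^{Cs}D^2+Cs^2M^2 .$$
By the second equation in (6),
$$r_0^2\,I\le2\int_\Omega w(x,0)^2dx+Ce^{Cs}D^2 .$$
Hence, for all large $s$,
$$\int_\Omega e^{2s\varphi}f^2\,dx\le Ce^{Cs}D^2+Cs^2M^2. \tag{11}$$

**Step 4: choice of $s$.** Since $\varphi(p)>0$, we have $\varphi\ge\varphi(p)/2$ on a neighbourhood $W_p$ of $p$. So (11) yields
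$$\|f\|^2_{L^2(\Omega\cap W_p)}\le Ce^{Cs}D^2+Cs^2e^{-s\varphi(p)}M^2,$$
with constants depending on $p$. Finitely many of the sets $W_p$ cover $\overline{\Omega_0}$. Summing over them, we find $\alpha,\eta,s_0>0$ such that
$$\|f\|_{L^2(\Omega_0)}\le C\big(e^{\alpha s}D+e^{-\eta s}M\big)\qquad(s\ge s_0).$$
If $D=0$, let $s\to\infty$. Otherwise take
$$s=s_0+\frac1{\alpha+\eta}\log\frac{C_0M}{D},$$
which is at least $s_0$ by (7). This gives $\|f\|_{L^2(\Omega_0)}\le CM^{1-\theta}D^\theta$ with $\theta=\eta/(\alpha+\eta)$. ∎
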